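\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\RR{\mathcal{R}}
\newcommand\PP{\mathcal{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fac}{Fac}

\title{Bifix codes, free factors and cycles\\ in extension graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Freeness Theorem of Berth\'e et al.\ says that the bifix codes
contained in an acyclic set $S$ are free. We strengthen its conclusion and
weaken its hypothesis. If $S$ is acyclic and $H$ is any finitely generated
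subgroup of the free group, the bifix code generating $H\cap S$ extends to a
basis of $H$. This fails for subgroups of infinite rank, even in a Sturmian
set. If the extension graphs of $S$ have $c$ independent cycles in total,
the same code is a union of $c+1$ bases of compressed subgroups of $H$, and
the number $c+1$ is optimal. Moreover, every bifix code contained in $S$ is a
union of $8^c$ free sets. The last two results apply to all eventually
dendric sets.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the subgroups of a free group generated by words taken
from a factorial set $S$ of low complexity. Berth\'e, De Felice, Dolce, Leroy,
Perrin, Reutenauer and Rindone showed in~\cite{ACT} that these subgroups are
governed by the extension graphs of $S$. By their Freeness Theorem, the
extension graphs are all acyclic exactly when every bifix code
$X\subset S$ is a basis of the subgroup $\langle X\rangle$. We ask how $X$
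lies in larger subgroups, and what survives when cycles are present.

Given a subgroup $H$ of the free group $F_A$, call a nonempty word of $H\cap S$
\emph{prime} if it has no nonempty proper prefix in $H$. The prime words form
a bifix code $\PP_S(H)$. By the Saturation Theorem of~\cite{ACT}, every bifix
code $X$ in an acyclic set is equal to $\PP_S(\langle X\rangle)$.

Our first result is that $S$ is acyclic if and only if $\PP_S(H)$ extends to
a basis of $H$ for every finitely generated subgroup $H$
(Theorem~\ref{thmFactor}, the Free Factor Theorem). When $H$ is
generated by positive words, this basis can be chosen to be a bifix code. The
Freeness Theorem corresponds to $H=\langle X\rangle$. Our statement covers
return words as well. In particular, the first return words to any word of an
acyclic set are part of a basis of $F_A$, with no assumption of recurrence or
connectedness. We show that finite generation cannot be dropped
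(Theorem~\ref{thmInfinite}).

We then allow cycles. Let $c$ be the total number of independent cycles in the
extension graphs of $S$. It is finite for the eventually dendric sets of Dolce
and Perrin, who asked which properties of tree sets extend to this
class~\cite{DP}. For $H\ne\{1\}$ finitely generated, we prove that
\[
\Card(\PP_S(H))-1\le(c+1)(\rk H-1)
\]
and that $\PP_S(H)$ is a union of $c+1$ free sets, each generating a
compressed subgroup of $H$ (Theorem~\ref{thmRank}, the Rank Theorem). The
constant is optimal in both statements, for every $c$. When $c>0$, a bifix
code need not consist of prime words of any subgroup. We prove nevertheless that
every bifix code in $S$, finite or not, is a union of $8^c$ free sets
(Theorem~\ref{thmCover}, the Covering Theorem). We do not know the best constant
in this last statement. It is at least $\lceil c/2\rceil+1$.

The closest earlier results are the following. In a uniformly recurrent tree
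set containing $A$, the code $\PP_S(H)$ is a basis of $H$ whenever $H$ has finite
index~\cite[Theorem 5.10]{MBD}. This rests on the finite index basis
property~\cite{BS,FIB}. Together with the theorems of M.~Hall and Kurosh, it
already implies that $\PP_S(H)$ extends to a basis for these sets $S$ and all
finitely generated $H$. The Freeness and Saturation Theorems were extended
in~\cite{Specular} to free products of copies of $\Z$ and $\Z/2\Z$, still for
acyclic sets. The term `prime word' comes from that paper. The Return
Theorem of~\cite{ACT} has a converse~\cite{GGLS1}, and the subgroups generated
by return words have been studied under weaker connectedness
assumptions in~\cite{GO,GGLS2}. The partition in the Rank Theorem uses a theorem
of Jaikin-Zapirain~\cite{JZ} and Edmonds' matroid covering
theorem~\cite{Edmonds}. The proofs of the Free Factor and Covering Theorems are
elementary.

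Section~\ref{secPrelim} fixes the notation. In Section~\ref{secPaths} we
prove a counting formula, a generation criterion and a completion lemma for
paths in a Schreier graph. The Free Factor Theorem is proved in
Section~\ref{secFactor}, the Rank Theorem in Section~\ref{secRank} and the
Covering Theorem in Section~\ref{secCover}.

\section{Preliminaries}\label{secPrelim}

We recall here the notions that we need on extension graphs and on subgroups
of free groups. We then define return words relative to a subgroup.

\subsection{Extension graphs}

Let $A$ be a finite alphabet and let $\varepsilon$ be the empty word.
Throughout the paper, $S\subset A^*$ is a nonempty \emph{factorial} set, that is,
a set closed under taking factors. A \emph{bifix code} is a set of nonempty words
none of which is a prefix or a suffix of another.

For $w\in S$, the \emph{extension graph} $E_S(w)$ is a bipartite graph. It has a
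left vertex $a$ for each letter with $aw\in S$, a right vertex $b$ for each
letter with $wb\in S$, and an edge $(a,b)$ whenever $awb\in S$.

For a finite graph $G$ with $e$ edges, $v$ vertices and $\kappa(G)$ connected
components, set $\beta(G)=e-v+\kappa(G)$. This is the dimension of the cycle
space of $G$. It does not increase when we pass to a subgraph, and $G$ has at
most $2^{\beta(G)}-1$ cycles. The \emph{cycle number} of $S$ is
\[
c(S)=\sum_{w\in S}\beta(E_S(w)).
\]
We call $S$ \emph{acyclic} if $c(S)=0$. Unlike~\cite{ACT}, we do not require
that every word be extendable on both sides. A set with this last property is a
\emph{tree set} if all its extension graphs are trees, and it is
\emph{eventually dendric} if all but finitely many of them are trees.

\subsection{Subgroups and graphs}

A subset $X$ of $F_A$ is \emph{free} if it is a basis of $\langle X\rangle$.
We write $\rk H$ for the rank of a subgroup $H$. When this rank is finite, any
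generating set with $\rk H$ elements is a basis. A finitely generated subgroup
$K$ of $H$ is \emph{compressed} in $H$ if $\rk L\ge\rk K$ whenever
$K\le L\le H$. Finitely generated free factors of $H$ are compressed.

Consider a connected directed graph with a base vertex and with edges labeled
by $A$. Its \emph{group} consists of the labels of the closed walks at the base,
where an edge crossed backwards contributes the inverse of its label. The graph
is \emph{reversible} if distinct edges with the same label have distinct origins
and distinct ends. In that case (see~\cite{KM}):
\begin{itemize}
\item a word of $A^*$ is in the group if and only if it labels a directed
closed path at the base;
\item the group of a connected subgraph containing the base is a free factor;
\item if there are $e<\infty$ edges and $v$ vertices, the group has rank $e-v+1$.
\end{itemize}
The \emph{Schreier graph} of a subgroup $H$ has the right cosets $Hg$ as
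vertices, the coset $H$ as base, and an edge labeled $a$ from $Hg$ to $Hga$ for
each $a\in A$. It is reversible and its group is $H$.

\subsection{Prime words and return words}

Let $H$ be a subgroup of $F_A$ and let $w\in S$. Consider the nonempty words $r$
such that
\[
r\in H\quad\text{and}\quad wr\in S\cap A^*w .
\]
We denote by $\RR_S(w,H)$ the set of those which are minimal for the prefix
order. Thus $\RR_S(w,F_A)$ is the usual set of first right return words to $w$,
while $\RR_S(\varepsilon,H)$ is the set $\PP_S(H)$ of prime words. The latter is
a bifix code, and every word of $H\cap S$ is a product of its elements. The
definition shows that, for any subgroup $L$,
\begin{equation}\label{eqMonotone}
Y\subset\RR_S(w,H)\ \text{ and }\ Y\subset L\le H
\quad\Longrightarrow\quad Y\subset\RR_S(w,L).
\end{equation}

\section{Return paths}\label{secPaths}

In this section we replace words by paths in a Schreier graph. We count return
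paths by means of extension graphs (Lemma~\ref{lemCount}) and we give a condition
for them to generate the group of the graph that they cover
(Lemma~\ref{lemGenerate}). When this condition fails, we show how to add a
return path without creating a cycle (Lemma~\ref{lemSplice}).

\subsection{Extension graphs of paths}

Fix a subgroup $H$ and a word $w$. In this section, paths are directed paths in
the Schreier graph of $H$, and vertices are paths of length $0$. We write
$\lambda(\pi)$ for the label of a path $\pi$.

Let $\mu$ be the path labeled $w$ which ends at the base. A \emph{return path}
is a path in which $\mu$ has exactly two occurrences, one as a prefix and the
other as a suffix. Its label is $wr$ for some $r\in H$, which we call its
\emph{return word}. The elements of $\RR_S(w,H)$ correspond bijectively in this
way to the return paths with label in $S$.

Let $\Omega$ be a finite nonempty set of return paths, with arbitrary labels.
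Let $\Fac(\Omega)$ be the set of their factors and let $\Gamma(\Omega)$ be the
subgraph that they cover. If $wr$ ends with $w$, then $w$ is a suffix of a power
of $r$. Hence $\Gamma(\Omega)$ is a union of closed paths through the base, and
it is strongly connected. Its group $H(\Omega)$ is a free factor of $H$.

A path $\pi\in\Fac(\Omega)$ is \emph{inner} if $\mu$ does not occur in it. Its
extension graph $E_\Omega(\pi)$ is defined as for words, with the edges of
$\Gamma(\Omega)$ in place of letters and $\Fac(\Omega)$ in place of $S$. If all
paths of $\Omega$ have their label in $S$, then by reversibility
\begin{equation}\label{eqEmbed}
E_\Omega(\pi)\text{ is isomorphic to a subgraph of }E_S(\lambda(\pi)).
\end{equation}

\begin{lemma}\label{lemAnchor}
Let $\pi$ be an inner path. The graph $E_\Omega(\pi)$ has a left vertex. For
each left vertex $e$, there is a path $pe\pi\in\Fac(\Omega)$ in which $\mu$
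occurs exactly once, as a prefix. The symmetric statements hold on the right.
\end{lemma}

\begin{proof}
In a path $x\in\Omega$, the last occurrence of a factor never lies within the
initial copy of $\mu$, since it would appear again in the final copy. An inner
prefix of $x$ does lie within the initial copy. So the last occurrence of $\pi$
is not a prefix of $x$, which gives a left vertex.

Now consider the last occurrence of $e\pi$ in some $x\in\Omega$. If it is a
suffix of $x$, then it is a suffix of $\mu$ because $\pi$ is inner, and we take
$pe\pi=\mu$. Otherwise the prefix of $x$ ending with this occurrence is proper
and is longer than $\mu$. It is the required path.
\end{proof}

\subsection{Counting and generating}

The next formula is in the line of Cassaigne's formula for bispecial
factors~\cite{Cassaigne} and of the enumeration of return words in~\cite{BPS}.

\begin{lemma}\label{lemCount}
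One has
\[
\Card(\Omega)-\rk H(\Omega)=\sum_{\pi\text{ inner}}
\bigl(\beta(E_\Omega(\pi))-\kappa(E_\Omega(\pi))+1\bigr).
\]
\end{lemma}

\begin{proof}
For a path $\rho$, let $\rho'$, $\rho''$ and $\rho^\circ$ be obtained by deleting
its first edge, its last edge, and both. For a function $f$ on paths, set
\[
\partial f(\rho)=f(\rho)-f(\rho')-f(\rho'')+f(\rho^\circ),
\]
omitting the terms for which $\rho$ is too short. Let $j(\rho)=1$ if $\mu$
occurs in $\rho$, and $j(\rho)=0$ otherwise.

The term of $\pi$ in the statement is equal to $1$, minus the number of vertices
of $E_\Omega(\pi)$, plus its number of edges. So the right-hand side is the sum
of $\partial(1-j)$ over $\Fac(\Omega)$.

The function $\partial1$ is $1$ on vertices, $-1$ on edges and $0$ elsewhere. Its
sum is $1-\rk H(\Omega)$. Next, $\partial j(\rho)=0$ if $\mu$ occurs in
$\rho^\circ$, or not at all in $\rho$, or only once in $\rho$ as a proper prefix
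or suffix. There remain the case $\rho=\mu$, with value $1$, and the case
$\rho\in\Omega$, with value $-1$. The sum of $\partial j$ is thus
$1-\Card(\Omega)$.
\end{proof}

The idea that connected extension graphs yield generating sets comes
from~\cite[Section 4]{ACT}.

\begin{lemma}\label{lemGenerate}
If $E_\Omega(\pi)$ is connected for every inner path $\pi$, the return words of
the paths in $\Omega$ generate $H(\Omega)$.
\end{lemma}

\begin{proof}
Let $K\le H(\Omega)$ be the subgroup that they generate. To the position reached
in $x\in\Omega$ after a prefix $p$, attach the coset $Kw^{-1}\lambda(p)$. An
occurrence of a path thus carries a sequence of cosets, any one of which
determines the others. We claim that all occurrences of a given
$\pi\in\Fac(\Omega)$ carry the same sequence.

This is true if $\mu$ occurs in $\pi$, because the coset at the end of every
occurrence of $\mu$ is $K$. For inner paths we use descending induction on the
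length. Each occurrence of $\pi$ extends to an occurrence of some $e\pi$ or
$\pi f$. By induction, its sequence depends only on the corresponding vertex of
$E_\Omega(\pi)$. Adjacent vertices $e,f$ give the same sequence, as an occurrence
of $e\pi f$ shows. The claim follows by connectedness.

In particular, each vertex of $\Gamma(\Omega)$ carries a single coset. The base
carries $K$, and crossing an edge multiplies the coset by its label. Hence
$Kg=K$ for all $g\in H(\Omega)$.
\end{proof}

\subsection{Completion}

We say that $\Omega$ is \emph{acyclic} if $E_\Omega(\pi)$ is acyclic for every
inner path $\pi$.

\begin{lemma}\label{lemSplice}
Suppose that $\Omega$ is acyclic and that $E_\Omega(\pi)$ is disconnected for
some inner path $\pi$. Then there is a return path $x\notin\Omega$ in the graph
$\Gamma(\Omega)$ such that $\Omega\cup\{x\}$ is acyclic.
\end{lemma}

\begin{proof}
Since $E_\Omega(\pi)$ has vertices on both sides, we may choose a left vertex $e$
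and a right vertex $f$ in different components. Take the paths $pe\pi$ and
$\pi fs$ given by Lemma~\ref{lemAnchor} and set
\[
x=p\,e\pi f\,s .
\]
Call a factor of $x$ \emph{new} if it is not in $\Fac(\Omega)$. The path $e\pi f$
is new. An occurrence of a factor in $x$ either lies within $pe\pi$ or $\pi fs$,
and then the factor is not new, or it contains the displayed occurrence of
$e\pi f$, and then the factor is new.

As $\mu$ is not new, it follows that $x$ is a return path. It also follows that
$e\pi f$ occurs only once in $x$. Therefore every new factor occurs only once in
$x$.

The edges added to the extension graphs correspond to the new factors $g\rho h$,
where $g,h$ are edges. The one given by $e\pi f$ joins two components of
$E_\Omega(\pi)$. For any other one, $g\rho$ or $\rho h$ is new and so occurs only
once. The added edge then has an end of degree $1$. Thus no cycle is created.
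\end{proof}

\section{Prime words in acyclic sets}\label{secFactor}

We now prove that prime words and return words in an acyclic set extend to
bases. We then show that the statement is false for subgroups of infinite rank.

\subsection{The Free Factor Theorem}

\begin{theorem}[Free Factor Theorem]\label{thmFactor}
The following conditions are equivalent for a factorial set $S$.
\begin{enumerate}
\item[\rm(i)] The set $S$ is acyclic.
\item[\rm(ii)] For every finitely generated subgroup $H$ of $F_A$ and every
$w\in S$, the set $\RR_S(w,H)$ is contained in a basis of $H$.
\item[\rm(iii)] For every subgroup $H$ generated by a finite subset of $A^*$, the
set $\PP_S(H)$ is contained in a bifix code which is a basis of $H$.
\end{enumerate}
If they hold, then for an arbitrary subgroup $H$, every finite subset of
$\RR_S(w,H)$ is contained in a basis of $H$.
\end{theorem}

\begin{proof}
Assume (i). Let $H$ be arbitrary and let $Y$ be a finite nonempty subset of
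$\RR_S(w,H)$. The corresponding set $\Omega$ of return paths is acyclic
by~\eqref{eqEmbed}. Enlarge it by Lemma~\ref{lemSplice} as long as possible. The
graph $\Gamma(\Omega)$ does not change, and Lemma~\ref{lemCount} gives
$\Card(\Omega)\le\rk H(\Omega)$ at each step. So the process stops.

At that point the extension graphs of all inner paths are trees. By
Lemmas~\ref{lemCount} and~\ref{lemGenerate}, the return words form a generating
set of $H(\Omega)$ with $\rk H(\Omega)$ elements, and hence a basis. Since
$H(\Omega)$ is a free factor of $H$, the set $Y$ is contained in a basis of $H$.
This proves the last assertion. If $H$ is finitely generated, we get
$\Card(Y)\le\rk H$ for every such $Y$. Thus $\RR_S(w,H)$ is finite and (ii) holds.

To prove (iii), take $w=\varepsilon$ and $Y=\PP_S(H)$. We have obtained a finite
strongly connected graph $\Delta'=\Gamma(\Omega)$ and a basis $Z$ of its group
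with $Y\subset Z\subset\PP_{A^*}(H)$. If $Y$ is empty, we let $\Delta'$ be the base
vertex and $Z=\emptyset$. Let $\Delta$ be the union of $\Delta'$ and of the closed
paths labeled by the given generators of $H$. It is finite and strongly
connected, and its group is $H$.

If $\Delta'\ne\Delta$, some edge of $\Delta$ outside $\Delta'$ has its origin in
$\Delta'$. Continue it by a shortest path to $\Delta'$, obtaining a path $\alpha$.
Let $p$ and $s$ be shortest paths in $\Delta'$ from the base to the origin of
$\alpha$ and from the end of $\alpha$ to the base. The path $p\alpha s$ meets the
base only at its ends, so its label is in $\PP_{A^*}(H)$. Adding this label to $Z$
gives a basis of the group of $\Delta'\cup\alpha$. Repeating this step, we reach a
basis of $H$ contained in the bifix code $\PP_{A^*}(H)$.

For the converse we use the relation given in~\cite{ACT}. Suppose that some
$E_S(u)$ has a cycle $(a_1,b_1,\ldots,a_k,b_k,a_{k+1})$ with $a_{k+1}=a_1$. Let $H$
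be generated by the $2k$ words $a_iub_i$ and $a_{i+1}ub_i$. They have the same
length, so they belong to $\PP_S(H)$. But
$\prod_{i=1}^k(a_iub_i)(a_{i+1}ub_i)^{-1}=1$. Hence (ii) and (iii) both fail.
\end{proof}

The cases $w=\varepsilon$ and $H=F_A$ read as follows.

\begin{corollary}\label{corFactor}
Let $S$ be acyclic. For every finitely generated subgroup $H$, the set $H\cap S$
generates a free factor of $H$, with basis $\PP_S(H)$. For every $w\in S$, the
first return words to $w$ are part of a basis of $F_A$.
\end{corollary}

In a uniformly recurrent tree set containing $A$, each word has $\Card(A)$ first
return words~\cite{BPS}. The corollary then gives back the Return
Theorem~\cite[Theorem 4.5]{ACT}.

\begin{example}
Let $S$ be Cassaigne's acyclic set on $\{a,b,c,d\}$
(see~\cite[Examples 3.4 and 5.4]{ACT}). Let $H$ be the subgroup of elements of
even length, which has rank $7$. Then $\PP_S(H)=\{ab,ac,bc,ca,cd,da\}$. The only
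inner path is the vertex other than the base. Its extension graph has two
components, and these are joined by adding the word $aa$. Thus
$\PP_S(H)\cup\{aa\}$ is a basis of $H$.
\end{example}

\subsection{Subgroups of infinite rank}

For an arbitrary subgroup, all finite subsets of $\PP_S(H)$ extend to bases. The
whole set need not do so.

\begin{theorem}\label{thmInfinite}
Let $A=\{a,b\}$ and let $H$ be the kernel of the natural morphism from $F_A$ onto
$\langle a,b\mid a^2=b^2=1\rangle$. There is a Sturmian set $S$ such that
$\PP_S(H)$ is not contained in any basis of $H$.
\end{theorem}

\begin{proof}
Define $\theta$ by $\theta(a)=ba^4$ and $\theta(b)=a$. Let $S$ be the set of
factors of the words $\theta^n(a)$. Since $\theta$ is a primitive Sturmian
morphism (see~\cite[Chapter 2]{Lothaire}), the set $S$ is Sturmian.

The Schreier graph of $H$ has vertex set $\Z$ and base $0$. The vertices $j$ and
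$j+1$ are joined by two opposite edges, labeled $a$ if $j$ is even and $b$ if $j$
is odd. These cycles of length $2$ form a basis of the abelianization of $H$. We
denote the one between $j$ and $j+1$ by $z^j$, and so identify the abelianization
with $\Z[z,z^{-1}]$. Write $[x]$ for the class of $x\in H$. Let $N$ be the linear
map defined by
\[
N(z^j)=\begin{cases}
2z^j+z^{j+1}+2z^{j+2}&\text{if $j$ is even,}\\
z^{j+1}&\text{if $j$ is odd.}
\end{cases}
\]

Let $x\in\PP_S(H)$ begin with $a$. Its path stays in the positive vertices except
at its ends, so $x$ also ends with $a$. Read $\theta(x)$ from the vertex $1$. The
first letters of the blocks $\theta(a)$ and $\theta(b)$ follow the path of $x$
translated by $1$. For $j$ even, the factor $a^4$ coming from a step $j\to j+1$ of
$x$ runs twice around $z^{j+2}$. The one coming from a step $j+1\to j$ runs twice
around $z^j$. Thus the vertex $0$ is visited only during the final $a^4$.

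Moreover $a\theta(x)\in S$, since $x$ has a left extension in $S$ and both blocks
end with $a$. Therefore the word $x'=a\theta(x)a^{-3}$ is in $\PP_S(H)$, it begins
with $a$, and $[x']=N[x]-1$.

Starting from $x_0=aa$, we obtain prime words $x_n$ with $[x_0]=1$ and
$[x_{n+1}]=N[x_n]-1$. Their classes generate the same subgroup $M$ as the
polynomials $f_n=N^n(1)$, $n\ge0$. The polynomial $f_n$ has degree $2n$ and leading
coefficient $2^n$. Hence $z^2\notin M$.

On the other hand, $N$ commutes with multiplication by $z^2$. From
$f_1=2+z+2z^2$ we get $f_2=2(1+z^2)f_1+z^2$. Applying $N^n$ gives
\[
z^2f_n+2z^2f_{n+1}=f_{n+2}-2f_{n+1}\in M .
\]
So the class of $z^2$ in $\Z[z,z^{-1}]/M$ is nonzero and is divisible by every power
of $2$. This quotient is therefore not free abelian, as it would be if the $x_n$
were part of a basis of $H$.
\end{proof}

\section{Prime words in sets with cycles}\label{secRank}

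In this section $S$ is no longer acyclic. We bound the number of prime words in
terms of the rank, and we deduce a partition into free sets. Two examples show
that the bounds are sharp. We also treat linearly recurrent sets, whose cycle
number may be infinite.

\subsection{The Rank Theorem}

\begin{theorem}[Rank Theorem]\label{thmRank}
Let $S$ be a factorial set with $c=c(S)$ finite. Let $H\ne\{1\}$ be a finitely
generated subgroup of $F_A$, let $w\in S$ and let $X=\RR_S(w,H)$. Then
\begin{enumerate}
\item[\rm(i)] $\Card(X)-1\le(c+1)(\rk H-1)$;
\item[\rm(ii)] $X$ is a union of $c+1$ sets, each of which is a basis of a
compressed subgroup of $H$.
\end{enumerate}
For every $c$, the constant $c+1$ is optimal in both statements, already for
$w=\varepsilon$.
\end{theorem}

The proof of (ii) relies on two known results. By Edmonds'
theorem~\cite{Edmonds}, a finite matroid with rank function $d$ is a union of $k$
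independent sets if and only if $\Card(Y)\le k\,d(Y)$ for every subset $Y$.

To state the second one, let $H$ be a finitely generated free group. Let $I$ be the
augmentation ideal of $\Q[H]$ and let $D$ be the universal division ring of
fractions of $\Q[H]$. For $Y\subset H$, let $d(Y)$ be the dimension of the
$D$-subspace of $D\otimes_{\Q[H]}I$ spanned by the vectors $1\otimes(y-1)$ with
$y\in Y$. On any finite subset of $H$, the function $d$ is the rank function of a
matroid.

\begin{theorem}[Jaikin-Zapirain~\cite{JZ}]\label{thmJZ}
For every finite set $Y\subset H$, the number $d(Y)$ is the least rank of a
subgroup of $H$ containing $Y$.
\end{theorem}

This is contained in~\cite{JZ} as follows. The subgroup $\langle Y\rangle$ has an
$L^2$-closure $L$ (Theorem 1.1 there), and $d(L)=d(Y)$ by the definition of this
closure. The subgroup $L$ has least rank among those containing $Y$ (see
Corollary 1.5 and the statement following it). It is thus compressed, and hence
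$L^2$-independent (Corollary 1.2), which means that $d(L)=\rk L$.

\begin{proof}[Proof of Theorem~\ref{thmRank}]
Let $\Omega$ be the set of return paths of a finite nonempty subset of $X$, and set
$r=\rk H(\Omega)\le\rk H$. In $\Gamma(\Omega)$ every vertex has an incoming edge, and
the number of edges exceeds the number of vertices by $r-1$. So at most $r-1$
vertices have two or more incoming edges.

If $E_\Omega(\pi)$ has a cycle, then $\pi$ starts at one of these vertices. A path
is determined by its origin and its label. Therefore Lemma~\ref{lemCount}
and~\eqref{eqEmbed} give
\[
\Card(\Omega)-r\le\sum_{\pi\text{ inner}}\beta(E_\Omega(\pi))\le(r-1)c .
\]
This proves (i). In particular, $X$ is finite.

Let $Y\subset X$ be nonempty. By Theorem~\ref{thmJZ}, it lies in a subgroup
$L\le H$ of rank $d(Y)$. By~\eqref{eqMonotone} and by (i) applied to $L$, we have
$\Card(Y)\le(c+1)d(Y)$. Edmonds' theorem now shows that $X$ is a union of $c+1$
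sets $Y$ with $d(Y)=\Card(Y)$. Every subgroup of $H$ containing such a set has rank
at least $\Card(Y)$. Hence $Y$ is a basis of $\langle Y\rangle$, and this subgroup is
compressed in $H$.

Optimality is clear for $c=0$. For $c\ge1$ it follows from Example~\ref{exSharp}
below.
\end{proof}

\subsection{Two examples}

\begin{example}\label{exSharp}
Let $A=\{a,b\}$, let $c\ge1$ and let
\[
S=a^*b^*\cup b^*a^*\cup\bigcup_{1\le j<c}a^*b^ja^* .
\]
A word containing both letters has a unique extension on at least one side. For
$i\ge1$, the word $ba^ib$ is not in $S$. Finally, $b^j$ has all four two-sided
extensions exactly when $0\le j<c$. Thus $c(S)=c$.

Let $H_n$ be the kernel of the morphism onto $\Z/n\Z$ sending both letters to $1$.
It has rank $n+1$, and $\PP_S(H_n)=S\cap A^n$. For $n>c$, this set has
\[
2n+\sum_{1\le j<c}(n-j-1)=(c+1)n-O(1)
\]
elements. So the constant in (i) is optimal. A compressed subgroup of $H_n$ has
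rank at most $n+1$, so $c$ sets do not suffice in (ii) when $n$ is large.
\end{example}

The second example shows that the number of parts must grow linearly with $c$ even
if we only ask them to be free.

\begin{example}\label{exLower}
Let $A=\{a,b,d\}$ and $X=\{ba^id\mid 0\le i\le c+1\}$. Let $S$ be the set of factors
of $X$. The extension graphs with a cycle are those of the words $a^i$ with
$0\le i<c$, and each has one cycle. Thus $c(S)=c$.

The subgroup $H=\langle X\rangle=\langle bd,bab^{-1}\rangle$ has rank $2$. In its
elements, $b$ and $d$ have the same exponent sum, so $X\subset\PP_S(H)$. Equality
therefore holds in (i). Any three words of $X$ generate the same subgroup as one of
them together with a power of $bab^{-1}$. Hence at least $\lceil c/2\rceil+1$ free
sets are needed to cover $X$.
\end{example}

\subsection{Linearly recurrent sets}

The set $S$ of factors of a minimal shift is \emph{linearly recurrent} with constant
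$C$ if the first return words to each nonempty $u\in S$ have length at most $C|u|$.
This is the case for all primitive substitutions. If the shift is aperiodic, these
return words also have length at least $|u|/C$ (see~\cite{DHS}). An invariant
probability measure $\nu$ then satisfies
\begin{equation}\label{eqMeasure}
1/C\le|u|\,\nu(u)\le C
\end{equation}
for every nonempty $u\in S$, where $\nu(u)$ is the measure of the cylinder of $u$.

\begin{proposition}\label{propLR}
Let $S$ be aperiodic and linearly recurrent with constant $C$, and let $H$ be finitely
generated. Then $\Card(\PP_S(H))\le3C^2\rk H$, and $\PP_S(H)$ is a union of
$\lceil3C^2\rceil$ bases of compressed subgroups of $H$.
\end{proposition}

\begin{proof}
Take $w=\varepsilon$, and let $\Omega$ and $r$ be as in the proof of
Theorem~\ref{thmRank}. Cut $\Gamma(\Omega)$ at the base and at each vertex with
several incoming or several outgoing edges. There are at most $2r-1$ such vertices,
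so we obtain at most $3r-2$ directed arcs. Each $x\in\Omega$ is a product of arcs.

Fix an arc $\alpha$. To each factorization $x=p\alpha s$ with $x\in\Omega$, associate
the cylinder of $\lambda(x)$, placed so that $\lambda(\alpha)$ begins at coordinate
$0$. These cylinders are disjoint. Indeed, from a point of one of them we recover $p$
and $s$ by reading it in the Schreier graph, backwards and forwards from $\alpha$,
until the base is reached. Their total measure is thus at most
$\nu(\lambda(\alpha))$. Multiplying by $|\alpha|$ and summing over the arcs, we get
from~\eqref{eqMeasure}
\[
\frac{\Card(\Omega)}{C}\le\sum_{x\in\Omega}|x|\,\nu(\lambda(x))
\le\sum_\alpha|\alpha|\,\nu(\lambda(\alpha))\le3rC .
\]
This proves the bound. The partition follows as in Theorem~\ref{thmRank}.
\end{proof}

Conversely, a bound on $\Card(\PP_S(H))$ which is linear in $\rk H$ forces $S$ to have
at most linear factor complexity. It suffices to apply it to the kernel of the length
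modulo $n$.

\section{Bifix codes in sets with cycles}\label{secCover}

We finally consider arbitrary bifix codes. We define a convexity property of their
incidence graphs and show that it implies freeness (Lemma~\ref{lemConvex}). We then
show that it can be enforced by coloring the words of the code
(Lemma~\ref{lemColor}).

\subsection{The Covering Theorem}

\begin{theorem}[Covering Theorem]\label{thmCover}
Let $S$ be a factorial set with $c=c(S)$ finite. Every bifix code $X\subset S$ is a
union of $8^c$ sets $Y$, each of which is free and satisfies
$Y\subset\PP_S(\langle Y\rangle)$.
\end{theorem}

In particular, the bifix codes of an eventually dendric set are unions of a bounded
number of free sets. For $c=0$ we recover the freeness of $X$. We also recover the
Saturation Theorem. Indeed, $\PP_S(\langle X\rangle)$ is free by
Theorem~\ref{thmFactor} and contains the generating set $X$, so it is equal to $X$.

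\subsection{Incidence graphs}

From now on graphs are undirected, except for the graph $\Delta$ in
Lemma~\ref{lemConvex}. A path is \emph{reduced} if it never uses the same edge twice in
succession.

Let $X\subset S$ be a bifix code and let $w\in S$. The bipartite graph $G_w(X)$ has as
edges the pairs $(p,s)$ of nonempty words with $pws\in X$. Such an edge joins a left
vertex $p$ to a right vertex $s$, and there are no other vertices. For $w=\varepsilon$
this is the incidence graph of~\cite{BS,ACT}.

The \emph{type} of a left vertex is its last letter, seen as a left vertex of $E_S(w)$.
The type of a right vertex is its first letter, seen as a right vertex of $E_S(w)$.
This defines a graph morphism from $G_w(X)$ to $E_S(w)$, so that edges have a type too.

A reduced path is \emph{bad} if its two ends have the same type and it passes through a
vertex of a different type on the same side. We say that $X$ is \emph{convex at} $w$ if
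$G_w(X)$ is a forest with no bad path. This property passes to subsets of $X$. It
implies:
\begin{quote}
$(*)$\quad In each component of $G_w(X)$, the edges having an end of a given type form a
subtree, if there are any.
\end{quote}
The next proof uses the coset automaton of~\cite{BS,ACT}.

\begin{lemma}\label{lemConvex}
A finite bifix code $X\subset S$ which is convex at $\varepsilon$ is free and is
contained in $\PP_S(\langle X\rangle)$.
\end{lemma}

\begin{proof}
We define a labeled directed graph $\Delta$. Its vertices are a base vertex and the
components of $G=G_\varepsilon(X)$. For $ps\in X$, let $[p,s]$ be the base if $p$ or $s$
is empty, and the component of the edge $(p,s)$ otherwise. The edges of $\Delta$ are the
triples $([p,as],a,[pa,s])$ with $a\in A$ and $pas\in X$.

Let $pas,p'as'\in X$. If $s=s'$, then $[pa,s]=[p'a,s']$. The same holds if $p=p'$,
because $s$ and $s'$ are then both empty or both nonempty. Together with $(*)$, this
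shows that at most one edge labeled $a$ leaves each vertex of $\Delta$. By symmetry,
$\Delta$ is reversible.

Set $K=\langle X\rangle$. For $ps\in X$, the coset $Kp=Ks^{-1}$ depends only on $[p,s]$,
and it is $K$ at the base. Crossing an edge of $\Delta$ multiplies it by the label. Hence
the group of $\Delta$, which contains $X$, is equal to $K$. A nonempty proper prefix of a
word of $X$ leads from the base to another vertex, so it is not in $K$. Thus
$X\subset\PP_S(K)$.

It remains to compute the rank. Suppose that $G$ has $\ell$ left vertices, $r$ right
vertices and $e$ edges. As $G$ is a forest, $\Delta$ has $\ell+r-e$ vertices besides the
base. Let $n(p)$ be the number of letters $a$ such that $pa$ is a prefix of a word of
$X$. There are $n(\varepsilon)$ edges leaving the base.

The other edges of $\Delta$ correspond to the subtrees given by $(*)$ for the right
types. These subtrees partition the edges and the right vertices of $G$, and a left
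vertex $p$ lies in $n(p)$ of them. So there are $\sum_{p\ne\varepsilon}n(p)+r-e$ such
subtrees. Now $\sum_pn(p)$ is the number $\ell+\Card(X)$ of nonempty prefixes of words of
$X$. Therefore
\[
\rk K=(\ell+\Card(X)+r-e)-(\ell+r-e)=\Card(X),
\]
and $X$ is a basis of $K$.
\end{proof}

\subsection{Proof of the Covering Theorem}

Let $\beta_n$ be the largest value of $\beta(E_S(w))$ for $w\in S\cap A^n$, with
$\beta_n=0$ if there is no such word.

\begin{lemma}\label{lemColor}
Let $X\subset S$ be a finite bifix code which is convex at all words of $S$ of length
$n+1$. Then $X$ is a union of $8^{\beta_n}$ sets which are convex at all words of $S$ of
length $n$.
\end{lemma}

\begin{proof}
In the first three steps we fix $w\in S\cap A^n$ and work in $G_w(X)$.

\medskip
\emph{Step 1: blocks and cells.} For a vertex $v$, consider the subgraph formed by the
edges having an end of the same type as $v$. The component of $v$ in this subgraph is the
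\emph{block} of $v$. It is a left or a right block according to the side of $v$. A path
whose vertices on one side all have the same type lies in a block.

For a left type $a$, the edges concerned are those of the form $(pa,s)$. The ones with $p$
empty form a star. This star is disjoint from the other edges because $X$ is a suffix
code. The other edges form a copy of $G_{aw}(X)$, with the same right vertices. The case
of a right type is symmetric. By the hypothesis and $(*)$, each block is therefore a tree,
and its edges of a given type form a subtree, which we call a \emph{cell}.

Suppose that a left block and a right block share an edge. Their cells containing this
edge are connected, so each lies in the other block, and they are equal. A common vertex
of the two blocks has all its edges in one of them and at least one edge in the other. So
the intersection of the two blocks is exactly this cell, and their union is a tree.

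Since blocks are trees, any cycle of $G_w(X)$ is a bad path. Call a bad path
\emph{minimal} if no proper subpath is bad. A subset $Y$ of $X$ is then convex at $w$ as
soon as $G_w(Y)$ contains no minimal bad path.

\medskip
\emph{Step 2: a minimal bad path defines a cycle of $E_S(w)$.} Let
$\gamma=(v_0,\ldots,v_t)$ be a minimal bad path, with ends of type $u_0$. No other vertex
of $\gamma$ has type $u_0$, since otherwise one of the two resulting subpaths would be bad.

Set $i_0=0$. For $j\ge1$, let $u_j$ be the type of $v_{i_{j-1}+1}$, and let $i_j$ be the
last index of a vertex of type $u_j$ on $\gamma$. Stop at the index $k$ for which
$i_{k-1}+1=t$. Then $u_k=u_0$, the types $u_0,\ldots,u_{k-1}$ are distinct, and consecutive
ones are adjacent in $E_S(w)$.

For $1\le j<k$, the subpath from $v_{i_{j-1}+1}$ to $v_{i_j}$ is not bad. Hence the subpath
from $v_{i_{j-1}}$ to $v_{i_j+1}$ lies in the block $B_j$ of $v_{i_j}$. If $k=2$, then
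$\gamma$ lies in the tree $B_1$ and its first and last edges are in the same cell. The
whole path would lie in this cell and would not be bad. So $k\ge4$, and
$(u_0,\ldots,u_k)$ is an oriented cycle of $E_S(w)$. This already proves the lemma when
$\beta_n=0$.

\medskip
\emph{Step 3: a minimal bad path defines a pair of words.} Call $v=v_{i_1+1}$ the
\emph{pivot} of $\gamma$. It has type $u_2$. Let $e$ and $e'$ be the edges of $\gamma$ just
before and just after $v$, and let $x,x'\in X$ be the corresponding words. By the choice
of $i_1$, the other ends of $e$ and $e'$ have different types. So $x\ne x'$. More
precisely, their longest common prefix is $vw$ if $v$ is a left vertex, and their longest
common suffix is $wv$ if $v$ is a right vertex.

We claim that $e$ and $e'$ depend only on $v$ and on the oriented cycle, taken without a
starting point. These data determine $u_0,\ldots,u_4$ and the block $B_2$ of $v$. They
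determine $B_1$ and $B_3$, which are the blocks of the other side containing the cells of
$B_2$ of types $\{u_1,u_2\}$ and $\{u_2,u_3\}$. Hence they determine the cell $C$ of $B_1$
of type $\{u_0,u_1\}$ and the cell $C'$ of $B_3$ of type $\{u_3,u_4\}$. In view of its type,
$v$ lies in neither of these cells.

Followed backwards from $v$, the path $\gamma$ starts with $e$ and reaches $C$ inside the
tree $B_1$. Followed forwards, it starts with $e'$ and reaches $C'$ inside the tree
$B_2\cup B_3$. In a tree, all reduced paths from a vertex to a subtree not containing it
have the same first edge. This proves the claim.

\medskip
\emph{Step 4: the coloring.} Assume $\beta_n\ge1$. Let $J$ be the graph on $X$ whose edges
are the pairs $\{x,x'\}$ of Step 3, for all $w\in S\cap A^n$ and all minimal bad paths. By
Step 1, a subset of $X$ containing no edge of $J$ is convex at all words of length $n$.

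Number the oriented cycles of each $E_S(w)$ by integers at most $2(2^{\beta_n}-1)$.
Consider the edges of $J$ obtained with a fixed number and with a left pivot. A word $q$
is the longest common prefix of at most one of these pairs, since $q=vw$ determines $v$
and $w$.

These edges form a forest. Indeed, suppose that they contain a cycle, and let $q$ be the
longest common prefix of all its words. It is a proper prefix of each of them, because $X$
is a prefix code. The letter following $q$ changes at least twice around the cycle. This
gives two pairs with longest common prefix $q$, a contradiction. Right pivots are treated
symmetrically.

Thus $J$ is a union of $4(2^{\beta_n}-1)$ forests. Each nonempty subgraph of $J$ therefore
has a vertex of degree less than $8(2^{\beta_n}-1)$. It follows that $J$ has a proper
coloring with $8(2^{\beta_n}-1)\le8^{\beta_n}$ colors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCover}]
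Suppose first that $X$ is finite. For long words $w$, the graph $G_w(X)$ is empty and $X$ is
convex at $w$. Apply Lemma~\ref{lemColor} for decreasing values of $n$, each time to every
set obtained so far. We end with at most $\prod_n8^{\beta_n}\le8^c$ sets which cover $X$ and
are convex at $\varepsilon$. Lemma~\ref{lemConvex} applies to each of them.

If $X$ is infinite, then K\"onig's lemma and the finite case give a partition of $X$ into at
most $8^c$ sets $Y$ all of whose finite subsets are convex at $\varepsilon$. A relation
between words of $Y$ involves finitely many of them. So does an expression of a prefix as
an element of $\langle Y\rangle$. Hence Lemma~\ref{lemConvex} again gives the conclusion.
\end{proof}

Let $f(c)$ be the least number of free sets which suffices to cover every bifix code in
every set of cycle number $c$. Example~\ref{exLower} and Theorem~\ref{thmCover} show that
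$\lceil c/2\rceil+1\le f(c)\le8^c$. The Rank Theorem gives linear growth for codes of prime
words. We leave open whether $f$ itself grows linearly.

\end{document}
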